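# Nonequilibrium steady states of a classical fluid with thermal walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ Newtonian particles in a vessel whose wall re-emits them at a position-dependent temperature. Existence and uniqueness of the steady state were known when every two particles repel each other at every distance. We prove them for all smooth pair potentials that act nontrivially in the vessel, including short-range and attractive ones, at any density and for any temperature profile. We also prove algebraic convergence and strictly positive entropy production. For an isothermal wall we find the exact relaxation rates: $t^{-d}$ if the particles can bind, and $t^{-dN}$ for a finite-range repulsion.

## 1. The problem and the results

### The model

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set with $C^2$ boundary, diameter $D$ and inward normal $n_y$. The wall temperature is any Borel function $T:\partial\Omega\to[T_-,T_+]\subset(0,\infty)$. Inside $\Omega$, $N\ge2$ particles follow the flow $\Phi_t$ of the Hamiltonian
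$$H=\tfrac12\sum_i|v_i|^2+\sum_{i<j}\phi(x_i-x_j),\qquad \phi\in C^2(\mathbb R^d)\text{ even}.$$

A *hit* is a time at which some particle is on the wall. At a hit, each particle located at a point $y\in\partial\Omega$ is independently re-emitted with a velocity $w$ of density $M_y(w)(w\cdot n_y)_+$, where
$$M_y(w)=(2\pi)^{-(d-1)/2}\,T(y)^{-(d+1)/2}\,e^{-|w|^2/2T(y)} .$$
This defines a Markov process $Z_t$ on $\overline\Omega^N\times\mathbb R^{dN}$, taken left-continuous, with semigroup $P_t$.

Let $\Sigma$ be the set of states with a particle on the wall. Let $\tau(z)\in[0,\infty]$ be the deterministic time of the first hit from $z$. Write $\pi_\theta\propto e^{-H/\theta}dz$ for the Gibbs law and $\|\cdot\|$ for the total variation norm.

We assume throughout that the particles interact:

**(I)** There is no $x\in\overline\Omega$ for which $y\mapsto\nabla\phi(x-y)$ is constant on $\Omega$.

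Such a constant would equal $\nabla\phi(0)=0$. Hence (I) holds for every radial $\phi$ that is not constant on $\{|x|<D/2\}$.

### Previous work

Bonetto, Lebowitz and Rey-Bellet [3, §5.1] pose, as the first problem on heat-conducting states, to show that almost any initial distribution converges to a unique stationary state.

The best result I know for this model is due to Goldstein–Lebowitz–Presutti [6] and Goldstein–Kipnis–Ianiro [5]. As stated in [3, §6.1], it gives existence, uniqueness and convergence for bounded radial potentials with $-C<\phi'(r)<0$ for **all** $r>0$. This excludes finite range and any attraction.

Yarmola [11] noted in 2013 that existence was open for practically all mechanical particle systems. She proved existence and non-exponential mixing for particles that interact only through a rotating disk. Recent results for the Boltzmann equation, such as [12], concern the kinetic description with small temperature variations.

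For non-interacting particles, Aoki and Golse [1] reduced relaxation to a renewal equation at the wall, whose kernel has a heavy tail caused by slow particles. They obtained lower bounds by comparison with an absorbing wall. The optimal rate $t^{-d}$ was then proved in symmetric domains by Kuo–Liu–Tsai [7], and in general domains, up to logarithms, by Bernou–Fournier [2].

We carry both ideas of [1] over to the interacting system.

### Results

**Theorem 1 (steady state).** There are a stationary law $\mu$ and constants $c,C>0$ such that, for every initial law $\lambda$ and all $t\ge1$,
$$|\lambda(\tau>t)-\mu(\tau>t)|\ \le\ \|\lambda P_t-\mu\|\ \le\ 2\lambda(\tau>ct)+Ct^{-(d-1)}.\tag{1}$$
The law $\mu$ is absolutely continuous, and $\mu\ge c\,\pi_{T_-}$.

The set $\{\tau=\infty\}$ lies in the null set $\{\sum_i v_i=0\}$. Thus $\mu$ is the only absolutely continuous stationary law, and it attracts every initial state with nonzero total momentum.

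Say that the fluid *relaxes at rate $t^{-a}$* if $\|\lambda P_t-\mu\|=O(t^{-a})$ whenever $d\lambda/d\mu$ is bounded. This class of $\lambda$ includes all bounded, compactly supported densities. Call $\phi$ *repulsive* if $x\cdot\nabla\phi(x)\le0$ for all $x$.

**Theorem 2 (rates).**

(a) For $a>0$, the fluid relaxes at rate $t^{-a}$ if and only if $\mu(\tau>t)=O(t^{-a})$.

(b) If $T$ is constant, it relaxes at rate $t^{-d}$, and at rate $t^{-dN}$ if $\phi$ is repulsive.

(c) For every $T$, it relaxes at rate $t^{-a}$ for some $a>d-1$. Given $\eta,T_0>0$, there is $\delta>0$ such that the exponents in (b), decreased by $\eta$, hold whenever $T_0\le T\le T_0+\delta$.

(d) For every $T$ there is $\lambda$ with bounded $d\lambda/d\mu$ such that $\|\lambda P_t-\mu\|\ge ct^{-a}$ for all $t\ge1$, with:

- $a=dN$, if $\phi$ vanishes for $|x|\ge\sigma$ and $\Omega$ contains $N$ points at mutual distances greater than $\sigma$;
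- $a=d$, if $\phi$ is negative for large $|x|$ and tends to $0$ at infinity, and $\Omega$ contains a ball of sufficiently large radius, depending on $\phi$ and $N$.

At an emission, let $u$ be the incoming and $w$ the outgoing velocity. The entropy production rate is
$$\mathcal S=\mathbb E_\mu\sum_{\text{emissions in }[0,1)}\frac{|u|^2-|w|^2}{2T(y)} .$$

**Theorem 3 (heat flow).** $\mathcal S$ is finite, and $\mathcal S>0$ unless $T$ is almost everywhere constant. In particular, if $T$ takes two values, each on a set of positive area, then a strictly positive mean heat current flows from the hot part of the wall to the cold part.

**Scope.** The results cover the Lennard-Jones potential with its core smoothed at an arbitrarily high energy. They do not cover singular cores or hard spheres. The constants depend on $N$, and nothing is claimed about Fourier's law.

**Method.** The main step is Proposition 5: one particle on the wall suffices to regenerate the whole system, uniformly in the state of the others. As in [5, 6], we use that fast particles travel almost straight. The new point is that a fast particle circling a polygon acts on the others as an adjustable external potential. Switching this potential pumps energy into them until one of them reaches the wall.

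## 2. Elementary bounds

Cutting $\phi$ off far from $\overline\Omega-\overline\Omega$ does not change the process. We may therefore assume that $\phi$ and its first two derivatives are bounded. Put
$$F=N\sup|\nabla\phi|,\qquad V=D+F.$$
Accelerations are at most $F$. So a particle with speed greater than $V$ hits the wall within time $1$, and one with large speed $K$ does so within time $O(1/K)$.

Between hits the centre of mass moves uniformly. Hence
$$\tau(z)\le ND\Big/\Big|\sum_i v_i\Big|.\tag{2}$$

Let $\mathcal N_t$ be the number of emissions in $[0,t)$. In Sections 2 and 3, constants depend on $T$ only through $T_\pm$.

**Lemma 4.** (a) For each $t$ there are $c,C>0$ with $\sup_z\mathbb P_z(\mathcal N_t>j)\le Ce^{-cj}$. In particular, hits do not accumulate.

(b) From any $z\in\Sigma$, the probability that the next hit occurs after time $t$ is at most $Ct^{-d}$.

*Proof.* (a) By the interior ball condition, a particle emitted with $|w-n_y|\le\frac12$ stays off the wall for a fixed time $t_0>0$, whatever the others do. Each emission is of this type with conditional probability bounded below. At most $N(1+t/t_0)$ such emissions fit in $[0,t)$, so a binomial estimate gives the claim.

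(b) The emitted velocity has a bounded density, and hence so does the new total momentum. Apply (2). ∎

## 3. One hit regenerates the system

**Proposition 5.** There are $t_*,n_*<\infty$, $p_*>0$, and a ball $B_*\subset\{0<\tau\le1\}$ with uniform law $\nu$, such that
$$\mathbb P_z(Z_t\in\cdot\,,\ \mathcal N_t\le n_*)\ge p_*\nu\qquad\text{for all }z\in\Sigma,\ t\in[t_*,t_*+2].$$

### 3.1 A polygon

A *chord* is a segment $[y,y']$ with distinct ends on $\partial\Omega$, with interior in $\Omega$, and transversal to $\partial\Omega$ at both ends. Being a chord is an open condition on $(y,y')$. Chains of such segments were used for stochastic billiards by Evans [4].

**Lemma 6.** There is a closed polygon $b_0,b_1,\dots,b_m=b_0$, whose sides are chords, with the following properties.

1. Every boundary point is joined by a chord to a vertex.
2. Let $\phi_k(x)$ be the average of $\phi(x-y)$ over $y\in[b_{k-1},b_k]$. For every $x\in\overline\Omega$, the vectors $\nabla\phi_1(x),\dots,\nabla\phi_m(x)$ are not all equal.

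*Proof.* By Sard's theorem for $y'\mapsto(y'-y)/|y'-y|$, every $y\in\partial\Omega$ is an end of a chord. So the classes of the relation "joined by a chain of chords" are open. By compactness there are finitely many, and each is closed.

For each class, consider the points of $\Omega$ having a nearest boundary point in that class. These sets are nonempty, relatively closed, and cover $\Omega$. If there were several classes, two of these sets would meet, since $\Omega$ is connected. An inscribed ball would then touch two classes. But the segment between the two contact points is a chord. So there is only one class.

Fix $x\in\overline\Omega$, and suppose that $y\mapsto\nabla\phi(x-y)$ has the same average $c_0$ on all chords. By Sard's theorem, almost every line in any given direction meets $\Omega$ in finitely many chords. Hence $(\nabla\phi(x-\cdot)-c_0)\mathbf 1_\Omega$ integrates to zero on these lines. Its Fourier transform then vanishes on every hyperplane through $0$, contradicting (I).

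Thus two chords give different averages at $x$, and also near $x$. By compactness, finitely many chords suffice for property 2, and finitely many vertices for property 1. Join them all by chains of chords. ∎

For a vertex $b$ and a chord $[y,b]$, an *$h$-shot to $b$* is an emission from $y$ with
$$|w-(b-y)/h|\le1.$$
We use only chords from a fixed compact family. It is chosen to contain a chord from each boundary point to a vertex, and all $[y,b_k]$ with $y$ near $b_{k-1}$.

In the time variable $s=t/h$, the path following an $h$-shot is $O(h)$-close in $C^1$ to $y+s(b-y)$. By transversality there is $h_0>0$ such that, for $h\le h_0$ and whatever the other particles do,
$$\text{the flight lasts }h+O(h^2)\text{ and ends within }O(h)\text{ of }b.\tag{3}$$
The probability of an $h$-shot is bounded below when $h$ ranges over a compact subset of $(0,h_0]$.

### 3.2 Pumping energy

Fix $1\le r<N$ and put $n=N-r$. Consider the probability vectors $\alpha^0=(1/m,\dots,1/m)$ and $\alpha^k=\frac12(\alpha^0+\mathbf e_k)$ for $1\le k\le m$. For $n$ particles in the whole space, define
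$$H_k(q,p)=\tfrac12|p|^2+\sum_{i<j}\phi(q_i-q_j)+r\sum_{j=1}^n\sum_{l=1}^m\alpha^k_l\,\phi_l(q_j),\qquad0\le k\le m.$$

**Lemma 7.** From any initial state, some finite concatenation of the forward flows of $H_0,\dots,H_m$ takes $q$ out of $\overline\Omega^{\,n}$.

*Proof.* Suppose not. The closure $S$ of the reachable set is forward invariant under all these flows, and $q\in\overline\Omega^{\,n}$ on $S$. All speeds on $S$ are therefore at most $V$, so $S$ is compact. Let $S_0$ be the set where $H_0$ attains its maximum on $S$. It is forward invariant under the flow of $H_0$.

For $1\le k\le m$ put $W_k=H_0-H_k$. This function depends only on $q$, and $\sum_kW_k=0$. The flow of $H_k$ conserves $H_0-W_k$. Hence:

(∗) Along the $H_k$-orbit of a point of $S_0$, the function $W_k$ never exceeds its initial value.

It follows that $p\cdot\nabla W_k\le0$ on $S_0$. These quantities sum to zero, so each vanishes on $S_0$. Differentiating this identity along the flow of $H_0$ gives
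$$\nabla^2W_k(p,p)-\nabla W_k\cdot\nabla_qH_0=0\quad\text{on }S_0.$$

Now follow the flow of $H_k$ from a point of $S_0$. At time zero, the first derivative of $W_k$ vanishes, and the second derivative is
$$\nabla^2W_k(p,p)-\nabla W_k\cdot\nabla_q(H_0-W_k)=|\nabla W_k|^2.$$
By (∗), $\nabla W_k=0$ on $S_0$ for every $k$. But
$$\nabla_{q_1}W_k=\frac r2\Big(\frac1m\sum_l\nabla\phi_l(q_1)-\nabla\phi_k(q_1)\Big),$$
so this contradicts Lemma 6. ∎

A *control* is a function $\alpha(t)$ with values in $\{\alpha^0,\dots,\alpha^m\}$ and finitely many switches. It selects which flow is used at time $t$.

By continuous dependence and compactness, there are $\delta>0$, $t_r\ge1$ and finitely many controls with the following property. From any state with $q\in\overline\Omega^{\,n}$ and all $|p_j|\le V$, one of these controls takes some $q_j$ to distance at least $\delta$ from $\Omega$ by time $t_r$.

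### 3.3 Proof of Proposition 5

Let $X_r(K)$ be the set of states in which at least $r$ particles are each either on the wall or of speed at least $K$. Then $\Sigma\subset X_1(K)$ for all $K$.

In Steps 1–3 we impose a rule on every emission in a bounded time interval. Each emission must be a shot, with a parameter determined by the past and lying in a fixed compact subset of $(0,h_0]$. By (3), obeying the rule involves only boundedly many emissions. So the rule is obeyed with probability bounded below, uniformly in the initial state. We say that the resulting set of states is *reached*.

**Step 1: capturing one more particle.** We claim that for $r<N$ there is $K_r$ such that, for every $K'$, the set $X_{r+1}(K')$ is reached from $X_r(K_r)$ at time $t_r+1$.

Start in $X_r(K)$ with $K>V$, and let $A$ be a set of $r$ particles as in the definition. If all other speeds are at most $V$, choose the control $\alpha$ associated with the state of the remaining particles $A^c$. Otherwise choose any control.

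The rule, applied to every particle that hits the wall, is as follows. Send it by $h$-shots to a vertex and then along the polygon to $b_0$. Thereafter it runs laps of the polygon. In a lap begun at time $s$, it covers side $l$ by an $h\alpha_l(s)$-shot.

Suppose the rule is obeyed and no particle of $A^c$ hits the wall by time $t_r$. Then their initial speeds were at most $V$. Let $(q(t),p(t))$ be the controlled motion with the same initial state. Take $i\in A$, $j\in A^c$, and a lap $J$ of particle $i$ containing no switch of $\alpha$. By (3) and the $C^1$ estimate preceding it,
$$\int_J\nabla\phi(q_j(t)-x_i(t))\,dt=\int_J\sum_l\alpha_l(t)\nabla\phi_l(q_j(t))\,dt+O(h^2).$$
There are $O(1/h)$ laps. The time before the first lap, the laps containing a switch, and a final incomplete lap have total length $O(h+1/K)$. Since $\nabla\phi$ is Lipschitz, for $t\le t_r$ we get
$$|v_{A^c}(t)-p(t)|\le C\int_0^t|x_{A^c}(s)-q(s)|\,ds+C(h+1/K).$$
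Gronwall's lemma gives $|x_{A^c}-q|\le C(h+1/K)$ on $[0,t_r]$. For $K=K_r$ large and all small $h$, this is less than $\delta$, which contradicts the choice of the control.

So at least $r+1$ particles are emitted by time $t_r$. From then on their speeds are at least $c/h$, which exceeds $K'$ for small $h$. This proves the claim.

**Step 2: waiting.** Iterating Step 1, we reach $X_N(V+1)$ from $\Sigma$ at a fixed time. Every particle then hits the wall within time $1$. Send them all round the polygon fast enough. For any given $K'$, we thus reach $X_N(K')$ after any prescribed further time in $[2,4]$.

**Step 3: synchronising.** Put $e=b_1-b_0$ and fix distinct $\theta_1,\dots,\theta_N\in(0,1)$. Let $h$ be a new small parameter, and start in $X_N(h^{-2})$. Each particle hits the wall within time $O(h^2)$.

Bring particle $i$ to $b_0$ by $j\le m+1$ shots, each with parameter $(2-\theta_i)h/j$. Then give it an $h$-shot to $b_1$. Rescale by dividing time by $h$ and multiplying velocities by $h$. At rescaled time $2$, the rescaled state is within $O(h)$ of
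$$z^*=(b_0+\theta_ie,\ e)_{1\le i\le N}.$$

**Step 4: spreading.** In the rescaled variables the forces are multiplied by $\varepsilon=h^2$. For $\varepsilon=0$, start from $z^*$, and emit each particle with velocity $-e$ at $b_1$ and then with velocity $e$ at $b_0$. The $2N$ hits in $[0,2]$ are transversal and occur at the distinct times $1-\theta_i$ and $2-\theta_i$. The state at time $2$ is again $z^*$.

Let $\mathbf w\in\mathbb R^{2dN}$ list the $2N$ emitted velocities, and let $\mathbf w^*$ be the choice just made. By the implicit function theorem, the state at time $2$ is a $C^1$ function $\Psi(z,\varepsilon,\mathbf w)$ near $(z^*,0,\mathbf w^*)$.

The map $\Psi(z^*,0,\cdot)$ has a $C^1$ local left inverse. Indeed, the final velocity of a particle is its second emitted velocity. Tracing its ray backwards gives the place and time of its second hit, and these determine its first emitted velocity. Hence $\partial_{\mathbf w}\Psi(z^*,0,\mathbf w^*)$ is invertible.

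Apply the inverse function theorem with parameters. For all $(z,\varepsilon)$ near $(z^*,0)$, the map $\Psi(z,\varepsilon,\cdot)$ sends an open set close to $\mathbf w^*$ diffeomorphically onto a fixed ball around $z^*$, with bounded Jacobian.

Fix $h$ so small that this applies to the states reached in Step 3, and that all unscaled speeds in the ball exceed $V$. The joint density of $\mathbf w$ is bounded below near $\mathbf w^*$. So the law of the final state dominates a multiple of Lebesgue measure on a fixed ball $B_*\subset\{0<\tau\le1\}$.

Combining the four steps by the Markov property, with $K'=h^{-2}$ in Step 2, proves the proposition. ∎

## 4. The renewal equation

We use Nummelin's splitting [8]. Let $\lambda(\tau=\infty)=0$ and put $E_0=0$. Given the integer time $E_{j-1}$, define trial $j$ as follows.

- Wait for the time $\tau_j=\tau(Z_{E_{j-1}})$, until the hit $S_j=E_{j-1}+\tau_j$.
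- Choose $E_j$ by a fair coin from $\lceil S_j+t_*\rceil$ and $\lceil S_j+t_*\rceil+1$.
- Run the process until $E_j$. Declare success with probability $p_*\,\dfrac{d\nu}{dP_{E_j-S_j}(Z_{S_j},\cdot)}(Z_{E_j})$.

Given the history $\mathcal F_j$ up to $S_j$ and the value of $E_j$, success has probability $p_*$. On success, $Z_{E_j}$ has law $\nu$.

Let $G$ be the index of the first success and put $R=E_G$. Then $G$ is geometric, and $Z_R$ has law $\nu$ and is independent of $R$. For integers $n$ we obtain the renewal equation
$$\lambda P_n=\mathbb P_\lambda(Z_n\in\cdot\,,R>n)+\sum_{l\le n}\mathbb P_\lambda(R=l)\,\nu P_{n-l}.\tag{4}$$

If $\tau_{j+1}>s$, some hit in $[S_j,S_j+t_*+2)$ is followed by a hit-free interval longer than $s$. By Lemma 4 and a union bound over these hits,
$$\mathbb P(\tau_{j+1}>s\mid\mathcal F_j)\le Cs^{-d}.\tag{5}$$
Since $\{G\ge j\}\in\mathcal F_j$, the longest wait $\tau^*=\max_{j\le G}\tau_j$ satisfies
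$$\mathbb P_\lambda(\tau^*>s)\le\lambda(\tau>s)+Cs^{-d}.\tag{6}$$

The next lemma says that a long cycle is caused by a single long wait.

**Lemma 8.** For every $b>0$ there are $\epsilon,C>0$, independent of $\lambda$, such that
$$\mathbb P_\lambda\big(R>t,\text{ and }\tau_j\le\epsilon t\text{ for all }j\le G\text{ with }E_{j-1}\le t\big)\le Ct^{-b}.$$

*Proof.* Take an integer $L\ge3b/2$ and put $\epsilon=1/(2L+2)$. The event $G>t^{1/3}$ has superpolynomially small probability, so assume $G\le t^{1/3}$.

The trials themselves and the waits of length at most $t^{1/2}$ then take total time $O(t^{5/6})$. For large $t$, the event in the lemma therefore requires at least $L+1$ waits longer than $t^{1/2}$. At least $L$ of these have index in $[2,t^{1/3}]$. By (5), this has probability at most $(Ct^{1/3-d/2})^L=O(t^{-b})$. ∎

Define
$$Q_l=\mathbb P_\nu(Z_l\in\cdot\,,R>l),\qquad q_l=\mathbb P_\nu(R>l),\qquad\bar R=\sum_{l\ge0}q_l,\qquad\mu=\frac1{\bar R}\sum_{l\ge0}Q_l.$$
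By (6) and Lemma 8, $q_l=O(l^{-d})$. So $\bar R<\infty$ and $\mu$ is a probability. Also $\mu\ge\nu/\bar R$.

**Lemma 9.** If $q_n=O(n^{-1-a})$ with $a>0$, then
$$\|\lambda P_n-\mu\|\le2\,\mathbb P_\lambda(R>n/2)+Cn^{-a}.$$

*Proof.* The scalar renewal estimate needed here is classical (see Rogozin [9]); we include a proof. Define the renewal sequence $U_n$ by $\sum U_n\zeta^n=(1-\mathbb E_\nu\zeta^R)^{-1}$. The law of $R$ charges two consecutive integers. Hence
$$\hat q(\zeta)=\sum q_n\zeta^n=\frac{1-\mathbb E_\nu\zeta^R}{1-\zeta}$$
has no zero in the closed unit disc. By Wiener's lemma, $1/\hat q=\sum\beta_n\zeta^n$ with $\beta\in\ell^1$. Moreover $U_n=\beta_0+\dots+\beta_n\to1/\bar R$.

Differentiating $1/\hat q$ gives
$$n\beta_n=-\sum_{k\le n}kq_k(\beta*\beta)_{n-k}.$$
Put $B_n=\max_{k\le n}(1+k)^{1+a}|\beta_k|$. For $k\le n/2$ we have $|(\beta*\beta)_{n-k}|\le CB_nn^{-1-a}$. For $k>n/2$ we have $kq_k\le Cn^{-a}$. Therefore
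$$n^{1+a}|\beta_n|\le CB_n\,\frac1n\sum_{k\le n}kq_k+C=o(1)B_n+C.$$
So $B_n$ is bounded, and $U_n-1/\bar R=O(n^{-a})$.

Iterating (4) gives $\nu P_n=\sum_{l\le n}U_{n-l}Q_l$. Thus
$$\|\nu P_n-\mu\|\le\sum_{l\le n}|U_{n-l}-1/\bar R|\,q_l+\sum_{l>n}q_l=O(n^{-a}).$$
Inserting this in (4) proves the lemma. ∎

**Proof of (1).** By Lemma 9 with $a=d-1$, we have $\lambda P_n\to\mu$ whenever $\lambda(\tau=\infty)=0$. By Lemma 4(b) this applies to $\lambda=\nu P_s$. Hence $\mu P_s=\lim_n\nu P_sP_n=\mu$, so $\mu$ is stationary and $\|\lambda P_t-\mu\|$ is nonincreasing in $t$.

The upper bound now follows from (6) and Lemmas 8 and 9. For general $\lambda$, first split off its restriction to $\{\tau=\infty\}$.

The lower bound is the absorbing-wall comparison of [1]. Let $A_t=\{\Phi_tz:\tau(z)>t\}$. The backward Hamiltonian orbit of a point of $A_t$ avoids the wall for time $t$. So $Z_t\in A_t$ if and only if $\tau(Z_0)>t$. Hence $\lambda P_t(A_t)=\lambda(\tau>t)$, and likewise $\mu(A_t)=\mu(\tau>t)$. ∎

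## 5. Comparison with equilibrium

### The isothermal process

We recall the standard description of the process when $T\equiv\theta$. Let $\Gamma_+$ and $\Gamma_-$ be the sets of states with exactly one particle $i$ on the wall, and with $v_i\cdot n>0$ and $v_i\cdot n<0$ respectively. Let $\ell$ be surface measure on these sets multiplied by $|v_i\cdot n|$. For $\zeta\in\Gamma_+$, let $g(\zeta)$ be the time to the next hit, and put $\Theta\zeta=\Phi_{g(\zeta)}\zeta$.

By Liouville's theorem, the $C^1$ map $(\zeta,s)\mapsto\Phi_s\zeta$ has Jacobian $|v_i\cdot n|$. Orbits through tangential or simultaneous hits fill a null set. By (2), almost every orbit meets the wall in both time directions. So, up to null sets, phase space is
$$\{\Phi_s\zeta:\ \zeta\in\Gamma_+,\ 0<s<g(\zeta)\},\qquad dz=d\ell\,ds,\tag{7}$$
and $\Theta:\Gamma_+\to\Gamma_-$ is a bijection preserving $\ell$ and $H$. In these coordinates $\pi_\theta=\mathfrak m\otimes ds$, where $\mathfrak m$ is a multiple of the finite measure $e^{-H/\theta}\ell$.

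Write points of $\Gamma_-$ and $\Gamma_+$ as $(\xi,u)$ and $(\xi,w)$. Here $\xi$ comprises all data except the velocity of the wall particle. Under $\mathfrak m$, the marginal of $\xi$ is the same on $\Gamma_-$ and $\Gamma_+$. Given $\xi$, both $-u$ and $w$ have the emission law.

So emission carries $\mathfrak m|_{\Gamma_-}$ to $\mathfrak m|_{\Gamma_+}$, and $\Theta$ carries it back. The process started from $\pi_\theta$ is the suspension of this stationary chain, and is therefore stationary. Given $\xi$, the velocities $-u$ and $w$ are independent and identically distributed. Since Newton's equations are reversible, the stationary path law is invariant under time reversal combined with the flip $\iota(x,v)=(x,-v)$.

### End of the proof of Theorem 1

A superscript $\theta$ will refer to the process with constant temperature $\theta$. With $\kappa=(T_+/T_-)^{(d+1)/2}$, we have
$$\kappa^{-1}M^{T_-}\le M_y\le\kappa M^{T_+}.\tag{8}$$
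All emission laws at a given point are equivalent, and $\mathcal N_t<\infty$. So the path laws on $[0,t]$ for different profiles and the same initial law are equivalent.

Write $\pi=\pi_{T_-}$. Then $\nu P_t$ is equivalent to $\nu P_t^{T_-}\le C\pi$, so $\mu\ll\pi$. Conversely, suppose $\mu(A)=0$. Then $\nu P_t(A)=0$, because $\nu\le\bar R\mu$. Applying (1) to the isothermal process gives $\pi(A)=\lim_t\nu P^{T_-}_t(A)=0$. Thus $\mu$ and $\pi$ are equivalent.

We can therefore choose $B'\subset B_*$ with $\nu(B')>0$ and $\mu\ge c\pi$ on $\iota B'$. Let $t=t_*+1$ and $A\subset\{\tau\le1\}$. By (8), reversibility and Proposition 5,
$$\begin{aligned}\mu(\iota A)&\ge c\kappa^{-n_*}\,\mathbb P^{T_-}_\pi(Z_0\in\iota B',\ Z_t\in\iota A,\ \mathcal N_t\le n_*)\\&=c\kappa^{-n_*}\,\mathbb P^{T_-}_\pi(Z_0\in A,\ Z_t\in B',\ \mathcal N_t\le n_*)\\&\ge c\kappa^{-n_*}p_*\nu(B')\,\pi(A).\end{aligned}$$
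So $\mu\ge c'\pi$ on the part $\{s\le1\}$ of (7). Both densities are constant along flights, by stationarity. Hence $\mu\ge c'\pi$ everywhere. ∎

## 6. Proof of Theorem 2

**(a)** Since $\tau\le1$ on $B_*$, the lower bound in (1) gives
$$\|\nu P_t-\mu\|\ge\mu(\tau>t)\qquad(t\ge1).\tag{9}$$
This proves necessity.

Conversely, let $\mu(\tau>t)=O(t^{-a})$. If $\tau^*>2s$, then at least $s$ integers $l<R$ satisfy $\tau(Z_l)>s$. By the definition of $\mu$,
$$s\,\mathbb P_\nu(\tau^*>2s)\le\bar R\,\mu(\tau>s).$$
Lemma 8 now gives $q_n=O(n^{-1-a})$.

If a wait longer than $\epsilon t$ begins in $[0,t]$, then $\tau(Z_s)>\epsilon t/2$ for one of the at most $2/\epsilon+2$ multiples $s$ of $\epsilon t/2$ in $[0,t+\epsilon t/2]$. By stationarity and Lemma 8, $\mathbb P_\mu(R>t)=O(t^{-a})$. The same bound holds for $\lambda\le C\mu$, and Lemma 9 concludes the proof.

**(b)** Here $\mu=\pi_\theta$, and (2) gives $\pi_\theta(\tau>t)=O(t^{-d})$.

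For repulsive $\phi$ we use convexity of the moment of inertia, a classical device for repelling particles (cf. [10]). Between hits, $I=\frac12\sum|x_i|^2$ satisfies
$$I''=|v|^2-\sum_{i<j}(x_i-x_j)\cdot\nabla\phi(x_i-x_j)\ge|v|^2,\qquad |v|^2=\sum_i|v_i|^2.$$
If $\tau>t$, then $I$ is bounded and convex on $[0,t]$. So $|I'|\le C/t$ on $[t/3,2t/3]$, and
$$\int_{t/3}^{2t/3}|v|^2\,ds\le C/t.$$
Hence $|v|\le C'/t$ during at least half of this interval. By stationarity,
$$\pi_\theta(\tau>t)\le2\,\pi_\theta(|v|\le C'/t)=O(t^{-dN}).$$
Both claims now follow from (a).

**(c)** Let $a=d$, or $a=dN$ in the repulsive case. Start from $\nu$. Let $g_l$ be the hit-free time following the $l$-th hit, and let $L$ be the number of hits before $R$.

The variable $L$ is a sum of $G$ terms, whose conditional exponential moments are bounded by Lemma 4(a). Thus $\mathbb P_\nu(L\ge l)\le Ce^{-cl}$, and $c$ is uniform over profiles with values in a fixed compact interval. The event $\{L\ge l\}$ is determined before the emission at the $l$-th hit. So Lemma 4(b) gives
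$$\mathbb P_\nu(L\ge l,\ g_l>t)\le Ce^{-cl}t^{-d}.$$

For a second bound, note that $\nu\le C\mathbf 1_{\{\tau\le1\}}\pi_{T_+}$. At constant temperature $T_+$, the state at the first hit therefore has law at most $C\mathfrak m$. By invariance, so does the state at every later hit. By (7) and (b),
$$\mathfrak m(g>t)\le(2/t)\,\pi_{T_+}(\tau>t/2)\le Ct^{-1-a}.$$
Hence (8) gives $\mathbb P_\nu(g_l>t)\le C\kappa^{Nl}t^{-1-a}$.

Choose $\gamma\in(0,1)$ with $\kappa^{N\gamma}<e^{c(1-\gamma)}$. Take the weighted geometric mean of the two bounds and sum over $l$:
$$\mathbb P_\nu(\tau^*>t)=O(t^{-1-a'}),\qquad a'=(1-\gamma)(d-1)+\gamma a.$$
Lemmas 8 and 9 and inequality (9) give $\mu(\tau>t)=O(t^{-a'})$, so (a) applies. We always have $a'>d-1$. When $\kappa$ is close to $1$, we may take $\gamma$ close to $1$.

**(d)** By (9) and $\mu\ge c\pi_{T_-}$, it suffices to show $\pi_{T_-}(\tau>t)\ge ct^{-a}$.

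In the finite-range case, place the particles within a small distance $\delta$ of the given points, with speeds at most $\delta/t$. They neither interact nor hit the wall by time $t$. These states have measure at least $ct^{-dN}$.

In the attractive case, use the original potential, without cutoff. Let $e_n$ be the infimum of the potential energy of $n$ particles in $\mathbb R^d$. We claim that configurations with energy sufficiently close to $e_n$ have bounded diameter, so that $e_n$ is attained.

This is trivial for $n=1$. Assume it for fewer than $n$ particles. Placing two minimisers far apart gives $e_n<e_l+e_{n-l}$ for $0<l<n$, because $\phi$ has a negative tail. A configuration of very large diameter splits into two distant groups, so its energy is at least $\min_l(e_l+e_{n-l})-o(1)$. This proves the claim.

The internal energy $H-|\sum v_i|^2/2N$ is conserved between hits. If it is less than $e_N+\delta$, with $\delta$ small, the diameter of the configuration stays below some $\rho_N$. Suppose $\Omega$ contains a ball of radius $\rho_N+3$. Start such a cluster with its centre of mass within distance $1$ of the centre of the ball, moving at speed at most $1/t$. Then $\tau>t$, and these states have measure at least $ct^{-d}$. ∎

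## 7. Proof of Theorem 3

We use a standard fact. If real random variables $Y,Y'$ have the same law and $(Y'-Y)_+$ is integrable, then $\mathbb E(Y'-Y)=0$. To see this, truncate both variables at $\pm K$, and apply monotone convergence to the positive and negative parts of the difference.

**The flux measures.** In the stationary process, let $J_+$ and $J_-$ be the intensity measures, per unit time, of the outgoing and incoming states at hits. They are finite by Lemma 4(a), and carried by $\Gamma_\pm$ by Section 5. Stationarity gives $\Theta_*J_+=J_-$, and $\mu=J_+\otimes ds$ in the coordinates (7). Thus $J_\pm=f_\pm\ell$, with
$$f_-\circ\Theta=f_+\ge ce^{-H/T_-}.$$

The two measures have the same $\xi$-marginal; call its density $\rho$. Write $M_\xi$ for $M_y$ at the position $y$ of the wall particle. By the emission rule,
$$f_+=\rho(\xi)M_\xi(w),\qquad f_-=\rho(\xi)M_\xi(u)\,k(\xi,u),$$
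where $k(\xi,\cdot)$ is a probability density relative to the law $M_\xi(u)|u\cdot n|\,du$ on incoming velocities. The lower bound on $f_+$ shows that $\rho$ is bounded below when the velocities in $\xi$ are bounded.

Clearly $\int|w|^2dJ_+<\infty$. If an incoming speed $|u|$ exceeds $V$, that particle was emitted at most one time unit earlier, with speed at least $|u|-F$. So $\int|u|^2dJ_-<\infty$, and $\mathcal S$ is finite.

**Nonnegativity.** For $(\xi',u)=\Theta(\xi,w)$ we have
$$\log\rho(\xi')-\log\rho(\xi)=\log M_\xi(w)-\log M_{\xi'}(u)-\log k(\xi',u).$$
Under $J_+$, the variables $\xi$ and $\xi'$ have the same distribution. The right side has integrable positive part, since $k\log k$ is bounded below. By the fact above, its integral vanishes. The normalising factors in $M$ cancel, and we get
$$\mathcal S=\int\log k\,dJ_-.$$
This is an average of relative entropies. So $\mathcal S\ge0$, and $\mathcal S=0$ forces $k=1$, that is,
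$$\rho(\xi)M_\xi(w)=\rho(\xi')M_{\xi'}(u)\quad\text{for almost every }(\xi,w).\tag{10}$$

**Strict positivity.** Suppose $T$ is not almost everywhere constant. Any two boundary points are joined by a chain of chords, and being a chord is an open condition. So there are open sets $O,O'\subset\partial\Omega$ and numbers $T_1<T_2$ such that:

- every point of $O$ is joined by a chord to every point of $O'$;
- both $O\cap\{T\le T_1\}$ and $O'\cap\{T\ge T_2\}$ have positive area.

Assume (10). Fix $\xi$ with its wall particle at some $y\in O\cap\{T\le T_1\}$. By Fubini's theorem, we may choose it so that $\rho(\xi)<\infty$, and so that (10) and the lower bound on $\rho(\xi')$ hold for almost every $w$. Let $y'$ be a density point of $O'\cap\{T\ge T_2\}$ in $O'$, and take $w=\omega/h$ with $\omega$ near $y'-y$.

For small $h$, the next hit is made by the same particle. As $h\to0$, the map from $\omega$ to the arrival point and rescaled arrival time converges in $C^1$ to a local diffeomorphism. So for every small $h$, a set of such $w$ of positive measure leads to a point where $T\ge T_2$.

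For these $w$, we have $|u|=|w|+O(h)$, and the other velocities stay bounded. Thus $\rho(\xi')\ge c>0$, while $M_\xi(w)/M_{\xi'}(u)\to0$ as $h\to0$. This contradicts (10). Hence $\mathcal S>0$.

**Two temperatures.** The fact above, applied to $H(Z_1)-H(Z_0)$, shows that the mean total energy input is zero. Let $Q$ be the mean power supplied by the hot part of the wall. Then $\mathcal S=Q\,(T_{\rm cold}^{-1}-T_{\rm hot}^{-1})$, so $Q>0$. ∎
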